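\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{bigthm}{Theorem}
\newtheorem{bigcor}[bigthm]{Corollary}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem{exm}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\snc}{\mathrm{snc}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\db}{\bar\partial}

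\title[The log canonical Bochner principle]{K\"ahler spaces with zero first Chern class: the Bochner principle for log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler space with log canonical singularities and $c_1(X)=0$. We show that, outside a subset of codimension two, all holomorphic tensors are parallel for a single torsion-free connection and have constant coefficients in suitable local coordinates. Subsheaves of slope zero are parallel as well, and their determinants are torsion. A reduced boundary divisor is allowed. The open set we obtain is the largest possible, the connection cannot be chosen metric in general, and the statement fails for worse singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact K\"ahler manifold with $c_1(X)=0$. The Bochner principle says that its holomorphic tensors are parallel for the Levi-Civita connection of any Ricci-flat K\"ahler metric. This was extended to projective klt varieties by Greb, Guenancia and Kebekus~\cite{GGK}, and to klt K\"ahler spaces by Claudon, Graf, Guenancia and Naumann~\cite[Theorem~A]{CGGN}. It is one of the ingredients of the singular decomposition theorem~\cite{BGL}.

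The Minimal Model Program leads to the larger class of log canonical (lc) singularities. If $X$ is lc but not klt, its natural volume form has infinite mass and the metrics of~\cite{EGZ} are not available. Moreover, the tangent sheaf of an lc pair with trivial log canonical class need not be polystable~\cite{BFPT,CG,Gue26}, so a Bochner principle for a metric connection is not to be expected. The Levi-Civita connection has a second property, however: it is torsion-free. We prove that this half of the Bochner principle holds for all lc singularities.

\subsection*{Bochner principle for tensors}

A \emph{Calabi--Yau pair} $(X,D)$ consists of a normal connected compact K\"ahler space $X$ and a reduced divisor $D$, possibly zero, such that $(X,D)$ is lc and $c_1(K_X+D)=0\in H^2(X,\R)$. We write $X_\snc$ for the locus where the pair is simple normal crossing, and we set
\[ \sT=\sT_X(-\log D),\qquad \sE^{p,q}=\sE_X^{p,q}=\big(\sT^{\otimes p}\otimes(\sT^*)^{\otimes q}\big)^{**}. \]
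A \emph{holomorphic tensor} is a global section of some $\sE^{p,q}$. For $D=0$, this is just a holomorphic tensor field on $X_\reg$. A nonzero parallel section has no zeros, so a Bochner principle can hold at most on
\[ X^\circ=\{x\in X_\snc \mid \text{no nonzero holomorphic tensor vanishes at } x\}. \]

\begin{bigthm}[Bochner principle]\label{A}
Let $(X,D)$ be a Calabi--Yau pair.
\begin{enumerate}
\item The complement of $X^\circ$ in $X$ is analytic of codimension at least two.
\item The bundle $\sT|_{X^\circ}$ has a torsion-free $C^\infty$ connection $\nabla$, logarithmic along $D$ and with $\nabla^{0,1}=\db$, for which every holomorphic tensor is parallel.
\item Around each point of $X^\circ\setminus D$ there are holomorphic coordinates in which all holomorphic tensors have constant coefficients.
\end{enumerate}
\end{bigthm}

Part~(3) contains all the usual integrability conditions at once. Holomorphic forms are closed, bivector fields are Poisson, Nijenhuis tensors vanish, and holomorphic Riemannian metrics are flat. If $X$ is klt and $D=0$, then by~\cite{CGGN} we have $X^\circ=X_\reg$, and one can take for $\nabla$ the Levi-Civita connection of a singular Ricci-flat metric.

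\subsection*{Bochner principle for subsheaves}

Fix $x\in X^\circ$, and let $G$ be the group of automorphisms of the fibre of $\sT$ at $x$ that fix the values of all holomorphic tensors. It replaces the complexified holonomy group.

\begin{bigthm}[Subsheaves of slope zero]\label{B}
Let $(X,D)$ be a Calabi--Yau pair and $\alpha$ a K\"ahler class.
\begin{enumerate}
\item Every saturated subsheaf $\sF\subset\sE^{p,q}$ of $\alpha$-slope zero has torsion determinant. In particular, $K_X+D$ is torsion.
\item Such an $\sF$ is a subbundle over $X^\circ$. It is parallel for $\nabla$ and constant in the coordinates of Theorem~\ref{A}.
\item Taking the fibre at $x$ is a bijection between these subsheaves and the nonzero $G$-stable subspaces of the fibre of $\sE^{p,q}$. In particular, they do not depend on $\alpha$.
\end{enumerate}
\end{bigthm}

\subsection*{Optimality}

We can also say exactly when the metric half of the Bochner principle survives.

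\begin{bigcor}[Metric connections]\label{C}
Let $(X,D)$ be a Calabi--Yau pair. Then $\sT$ is polystable if and only if, outside an analytic subset of codimension at least two, it has a hermitian metric whose Chern connection makes all holomorphic tensors parallel.
\end{bigcor}

Section~\ref{examples} gives a projective lc surface with $K_X\sim0$ for which $X^\circ\neq X_\reg$ and no such metric exists. It also shows that neither the lc nor the K\"ahler assumption can be dropped from Theorem~\ref{A}. We do not treat fractional boundaries, and we do not claim that $\nabla$ is canonical.

\subsection*{Comparison with other works}

The Bochner principle has been studied for manifolds in Fujiki's class~\cite{BDG} and for klt varieties with semipositive anticanonical bundle~\cite{Dai}, and the metric theory of klt Calabi--Yau spaces has recently advanced considerably, see~\cite{FGSW}. Beyond klt singularities, the closest work is that of Collins and Guenancia~\cite{CG}. They prove a Bochner principle for the Tian--Yau metric when $X$ is a Fano manifold and $D$ is smooth, and they show that the picture breaks down when $D$ has two components. Guenancia~\cite{Gue26} studies pairs for which $\sT$ is stable. Theorems~\ref{A} and~\ref{B} need no assumption of smoothness, projectivity, positivity or stability.

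For projective pairs, $K_X+D$ was known to be torsion~\cite{CKP}. The K\"ahler lc case is recorded as open in~\cite[\S1.1]{Gue26}. Since Wang's K\"ahler version~\cite{Wan} of~\cite{CKP} is closely related, we claim no priority for that special case of Theorem~\ref{B}.

Our proof uses the klt theory of~\cite{CGGN,BGL} as an input. We lift tensors to a dlt model and restrict them to a minimal lc centre $Z$. There they become invariant tensors on a torus bundle over the klt space $Z$, and we show that these are locally constant. The obstructions to being constant to a given order are sections of logarithmic jet bundles. They vanish along $Z$, and semistability forces them to vanish everywhere. The idea of controlling orbits of jets through the nonvanishing of tensors is due to Dumitrescu~\cite{Dum}, for compact manifolds. The new step is the specialization to $Z$.

\section{Preliminaries}

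\subsection{Global conventions}

We set $n=\dim X$, $V=\C^n$ and $V^{p,q}=V^{\otimes p}\otimes(V^*)^{\otimes q}$. Every finite-dimensional algebraic $\GL(V)$-module is a direct summand of a finite sum of spaces $V^{p,q}$. An open set is \emph{big} if its complement is analytic of codimension at least two. Slopes and intersection numbers are computed on a resolution, and all resolutions are projective.

A connection as in Theorem~\ref{A} is given in a holomorphic frame by a matrix of smooth sections of $\Omega^1(\log D)$. Its torsion is $\nabla_uv-\nabla_vu-[u,v]$, for local holomorphic sections $u,v$ of $\sT$.

Let $s$ be a nonzero section of a vector bundle filtered by subbundles, on a connected manifold. Consider the smallest step of the filtration containing $s$. The image of $s$ in the corresponding graded piece is its \emph{leading term}. It is nonzero, and it vanishes wherever $s$ does.

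\subsection{Semistability}

\begin{thm}[Campana--P\u aun~\cite{CP}]\label{CP}
Let $M$ be a compact K\"ahler manifold of dimension $n$ and $B$ a reduced snc divisor with $K_M+B$ pseudoeffective. If a line bundle $L$ has a nonzero morphism to $\Omega^1_M(\log B)^{\otimes N}$, then
\[ \big(c_1(L)-Nc_1(K_M+B)\big)\cdot\beta^{n-1}\le0 \]
for every K\"ahler class $\beta$, and hence for every nef class.
\end{thm}

The following consequence is well known, compare~\cite{Gue16,Gue26}.

\begin{cor}\label{ss}
For a Calabi--Yau pair, $\sE^{p,q}$ is semistable of slope zero for every K\"ahler class $\alpha$. In particular, a nonzero holomorphic tensor does not vanish along a divisor.
\end{cor}

\begin{proof}
Taking determinants, it suffices to bound the slope of a rank one subsheaf $\sL\subset\sE^{p,q}$. On $X_\snc$ we have $\sT\otimes\omega_X(D)=\Omega^{n-1}(\log D)$. Thus $\sL\otimes\omega_X(D)^{\otimes p}$ embeds there in $\Omega^1(\log D)^{\otimes N}$, with $N=p(n-1)+q$.

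Let $\mu\colon M\to X$ be a log resolution, and let $B$ be the sum of the strict transform of $D$ and the reduced exceptional divisor. Then $c_1(K_M+B)$ is the class of an effective exceptional $\Q$-divisor $E$. Saturation gives a line bundle $\widehat L\subset\Omega^1_M(\log B)^{\otimes N}$. Apply Theorem~\ref{CP} with $\beta=\mu^*\alpha$.
\end{proof}

\subsection{Dlt models}

We use the relative MMP of~\cite[Theorem~1.4]{DHP}, see also~\cite{Fuj}. For a $\Q$-factorial klt pair that is projective and bimeromorphic over a normal compact space, it says that the MMP with scaling of a relatively ample divisor can be run and ends with a relative minimal model. The next lemma is standard, compare~\cite[Theorem~1.6]{HP} and~\cite{Kol21}.

\begin{lem}\label{model}
Let $(X,D)$ be a Calabi--Yau pair. There are a quasi-\'etale cover $\gamma\colon X'\to X$ and a projective bimeromorphic morphism $\pi\colon Y\to X'$ with the following properties. If $\Delta$ is the sum of the strict transform of $D'=\gamma^{-1}(D)$ and all $\pi$-exceptional prime divisors, then $(Y,\Delta)$ is a dlt Calabi--Yau pair and $K_Y+\Delta$ is Cartier. Moreover, every reflexive rank one sheaf on $Y$ is a $\Q$-line bundle.
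\end{lem}

\begin{proof}
For $m$ sufficiently divisible, $\omega_X(D)^{[m]}$ is a line bundle coming from $H^1(X,\sO_X)$. Hence it equals $L^{\otimes m}$ for a line bundle $L$ with $c_1(L)=0$. Let $\gamma$ be the cyclic cover defined by the torsion sheaf $\omega_X(D)\otimes L^{-1}$. Then $\omega_{X'}(D')=\gamma^*L$ is invertible.

Choose a log resolution $\mu\colon M\to X'$ and write $K_M+B=\mu^*(K_{X'}+D')+E$ as above. We can arrange that there is an effective $\Q$-divisor $C$ with support $B$ such that $-C$ is $\mu$-ample. For small rational $\varepsilon>0$, the pair $(M,B-\varepsilon C)$ is klt, and $E-\varepsilon C$ has positive coefficient along every component of $E$. Run its MMP over $X'$ with scaling of a multiple of $-C$, and let $Y$ be the result.

Each contracted ray is trivial for $K+B-tC$ for some $t>0$ and positive for $-C$. It is therefore $(K+B)$-negative, and $(Y,B_Y)$ is dlt. The divisor $E_Y-\varepsilon C_Y$ is nef over $X'$, and its image in $X'$ is $\le0$. The negativity lemma gives $E_Y-\varepsilon C_Y\le0$, so $E_Y=0$ and $K_Y+\Delta=\pi^*(K_{X'}+D')$. The space $Y$ is K\"ahler because it is projective over $X'$. The last property holds on $M$ and is preserved by each step.
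\end{proof}

\subsection{Strata}

The \emph{strata} of $(Y,\Delta)$ are $Y$ and the irreducible components of intersections of components of $\Delta$. We use dlt adjunction \cite[Theorems~4.16 and~4.19]{Kol13}; see~\cite{Fuj} for the analytic setting. Every stratum $S$ is normal and meets $Y_\snc$. There is a dlt pair $(S,\Delta_S)$ with $K_S+\Delta_S=(K_Y+\Delta)|_S$, whose lc centres are the strata properly contained in $S$.

Since $K_Y+\Delta$ is Cartier, $\Delta_S$ is integral, hence reduced. So $(S,\Delta_S)$ is again a Calabi--Yau pair. The following argument is modelled on~\cite[\S4]{NXY}, where one-dimensional strata are treated.

\begin{lem}\label{strata}
For every stratum $S$, the set $S^*=S\cap Y_\snc$ is big in $S$.
\end{lem}

\begin{proof}
First let $S''\subset S'$ be strata with $\dim S''=\dim S'-1$. By the classification of dlt surface germs, at a codimension one point of $S''$ the space $S'$ is either smooth or has a cyclic quotient singularity of order $m>1$. The second case contributes a coefficient $1-1/m$ to $\Delta_{S''}$, so it does not occur. Thus $S'$ is smooth along a big open subset of $S''$.

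The components of $\Delta_S$ are strata and meet $Y_\snc$. It therefore suffices to show that each $y\in S_\reg\setminus\Delta_S$ lies in $Y_\snc$. The components $\Delta_1,\dots,\Delta_r$ of $\Delta$ through $y$ are those containing $S$. Near $y$, set $S_i=\Delta_1\cap\dots\cap\Delta_i$, so that $S_0=Y$ and $S_r=S$. We show by descending induction that $S_i$ is smooth at $y$.

Suppose that $S_i$ is smooth at $y$. The $\Delta_j$ are $\Q$-Cartier, so $S_i$ is $\Q$-Cartier on $S_{i-1}$ and $(S_{i-1},S_i)$ is plt. Take the local index one cover of $S_{i-1}$ associated with $S_i$. It has a single point over $y$. The preimage of $S_i$ is normal, since the pair upstairs is plt. It is \'etale in codimension one over $S_i$ by the first paragraph, hence \'etale by purity. So the cover has degree one. Thus $S_i$ is a smooth Cartier divisor and $S_{i-1}$ is smooth at $y$.

Finally, $\Delta_i$ cuts out $S_i$ on $S_{i-1}$ with multiplicity one, because it does so generically. The equations of the $\Delta_i$ are therefore part of a coordinate system at $y$.
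\end{proof}

\section{Restriction to a minimal log canonical centre}

\begin{setup}\label{setup}
Let $(X,D)$ be a Calabi--Yau pair and $(Y,\Delta)$ as in Lemma~\ref{model}. We fix a resolution $\nu\colon\widehat Y\to Y$ that is an isomorphism over $Y_\reg$, and a minimal stratum $Z$. Then $\Delta_Z=0$, so $Z$ is a compact K\"ahler klt space with $c_1(Z)=0$. It may be a point.
\end{setup}

\begin{lem}\label{degree}
Let $S$ be a stratum of dimension $d\ge1$, with a K\"ahler class $\beta$ and a line bundle $L$. If $s\colon L|_{S^*}\to\sE_Y^{p,q}|_{S^*}$ is nonzero, then $c_1(L)\cdot\beta^{d-1}\le0$. The inequality is strict if $s$ vanishes along a prime divisor of $S$.
\end{lem}

\begin{proof}
On $S^*$ there is an exact sequence
\[ 0\to\sO^{\oplus(n-d)}\to\sT_Y(-\log\Delta)|_{S^*}\to\sT_S(-\log\Delta_S)\to0. \]
Hence $\sE_Y^{p,q}|_{S^*}$ has a filtration whose graded pieces are of the form $\sE_S^{p',q'}$. By Lemma~\ref{strata}, the leading term of $s$ extends to a nonzero morphism $L\to\sE_S^{p',q'}$ on $S$. If $s$ vanishes along a prime divisor $F$, this morphism factors through $L(F)$. Now apply Corollary~\ref{ss} to $(S,\Delta_S)$.
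\end{proof}

\begin{prp}[Nonvanishing]\label{nonvan}
Let $L$ be a line bundle on $Y$ with $c_1(\nu^*L)=0$. A nonzero morphism $L\to\sE_Y^{p,q}$ does not vanish identically on $Z^*$.
\end{prp}

\begin{proof}
Choose strata $Y=S_0\supset\dots\supset S_r=Z$, each a divisor in the preceding one. The degree of $L$ on each $S_i$ with $i<r$ is zero. By Lemma~\ref{degree}, a morphism that is nonzero on $S_i^*$ is nonzero on $S_{i+1}^*$.
\end{proof}

\begin{prp}[No poles]\label{poles}
Let $\sL\subset\sE_Y^{p,q}$ be saturated of rank one. Suppose that $\nu^*c_1(\sL)=\nu^*[A]$ for a $\pi$-exceptional $\R$-divisor $A$. Then $A=0$.

In particular, every holomorphic tensor on $(X,D)$ pulls back to a holomorphic tensor on $(Y,\Delta)$.
\end{prp}

\begin{proof}
Let $E$ be an exceptional prime divisor. It is a stratum, and $\sL$ is a subbundle at its general point. Lemma~\ref{degree}, applied to an invertible power of $\sL$, gives $A\cdot E\cdot\beta^{n-2}\le0$ for every K\"ahler class $\beta$ on $Y$. Write $A=A^+-A^-$ with $A^\pm$ effective and without common component. Then
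\[ (A^-)^2\cdot\beta^{n-2}\ \ge\ A^+\cdot A^-\cdot\beta^{n-2}\ \ge\ 0. \]

Suppose that $A^-\ne0$, and set $d=\dim\pi(A^-)\le n-2$. Let $a$ be the pullback of a K\"ahler class on $X'$. On $H^{1,1}(\widehat Y,\R)$ consider the form
\[ \langle u,v\rangle=u\cdot v\cdot a^d\cdot\beta^{n-2-d}. \]
It has at most one positive eigenvalue, by the mixed Hodge index theorem~\cite{DN} and passage to the limit. Since $a^{d+1}$ vanishes on $A^-$, we have $\langle a,A^-\rangle=0$. For the same reason, the inequality above for the classes $a+t\beta$ gives $\langle A^-,A^-\rangle\ge0$ as $t\to0^+$. As $\langle a,a\rangle>0$, the form is negative semidefinite on $a^\perp$, so $A^-$ lies in its kernel. This contradicts $\langle A^-,\beta\rangle>0$.

Hence $A\ge0$. Corollary~\ref{ss} on $Y$ gives $A\cdot\beta^{n-1}\le0$, so $A=0$.

A nonzero tensor on $X$ pulls back to a tensor on $X'$, which has no divisorial zeros. On $Y$ it is meromorphic, because $\pi_*\sE_Y^{p,q}\subset\sE_{X'}^{p,q}$ has torsion cokernel. Its divisor $A$ is exceptional, and it spans a saturated subsheaf isomorphic to $\sO_Y(A)$. So $A=0$.
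\end{proof}

\section{Torus bundles over klt spaces}

We recall what we need from the klt theory.

\begin{thm}[\cite{CGGN,BGL}]\label{klt}
Let $Z$ be a compact K\"ahler klt space with $c_1(Z)=0$.
\begin{enumerate}
\item Holomorphic tensors on $Z_\reg$ are parallel for the singular Ricci-flat metric in any K\"ahler class.
\item Some quasi-\'etale cover of $Z$ is a product $Z_0\times Z_1\times\dots\times Z_s$, where $Z_0$ is a complex torus. For $j\ge1$, the space $Z_j$ has canonical singularities, dimension $n_j\ge2$ and $H^1(Z_j,\sO)=0$, and it carries a singular Ricci-flat metric with holonomy $\mathrm{SU}(n_j)$ or $\mathrm{Sp}(n_j/2)$.
\end{enumerate}
\end{thm}

In~\cite{BGL}, the factors $Z_j$ are described by their algebras of reflexive forms. The statement on holonomy follows, after a further cover, from~\cite[Theorems~C and~D]{CGGN}. Indeed, each summand of $\sT_{Z_j}$ given there yields a decomposable reflexive form, so there is only one summand. It is not flat, because $Z_j$ is not a torus quotient.

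\begin{prp}\label{torus}
Let $Z$ be as in Theorem~\ref{klt} and let $L_1,\dots,L_r$ be line bundles on $Z$. Let $Q\to Z_\reg$ be the associated principal $(\C^*)^r$-bundle. Around each point of $Q$ there are coordinates in which all $(\C^*)^r$-invariant holomorphic tensor fields on $Q$ have constant coefficients.
\end{prp}

\begin{proof}
Set $\ft=\C^r$. The invariant vector fields on $Q$ form the Atiyah extension
\[ 0\to\ft\otimes\sO\to\sA\to\sT_{Z_\reg}\to0, \]
and invariant tensor fields are sections of $\sA^{p,q}=\sA^{\otimes p}\otimes(\sA^*)^{\otimes q}$. We may pass to a quasi-\'etale cover of $Z$, and we may replace the $L_i$ by a common power. So assume that $Z=Z_0\times\dots\times Z_s$, with the product metric. By the seesaw principle, $L_i=L_{i0}\boxtimes\dots\boxtimes L_{is}$. Let $Q_j$ be the torus bundle on $Z_j$ defined by $L_{1j},\dots,L_{rj}$.

\smallskip\noindent\textbf{A connection on $Q$.}
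Let $V_0$ be the universal cover of $Z_0$. Give each $L_{i0}$ a metric with constant curvature. In a suitable local holomorphic frame, the logarithm of this metric is a hermitian form $h_i(y,y)$ in linear coordinates $y$. The connection form of $Q_0$ is then $a_0=(h_i(dy,y))_i$. It takes values in the fixed complex subspace
\[ N_0=\{(h_i(\cdot,v))_i\mid v\in V_0\}\subset\mathrm{Hom}(V_0,\ft). \]

For $j\ge1$, let $\widehat Z_j$ be a resolution of $Z_j$. Set
\[ \Lambda_j=\Big\{\lambda\in\Z^r\ \Big|\ \sum_i\lambda_ic_1(L_{ij})=0\in H^2(\widehat Z_j,\Q)\Big\},\qquad \ft_j=\Lambda_j^\perp\subset\ft. \]
Since $H^1(\widehat Z_j,\sO)=0$, the bundle $\bigotimes_iL_{ij}^{\lambda_i}$ is torsion for $\lambda\in\Lambda_j$. After taking a common power, we may assume that all these bundles are trivial. Then $Q_j$ reduces to the subtorus with Lie algebra $\ft_j$. Choose a smooth connection of type $(1,0)$ on the reduction over $Z_{j,\reg}$, and let $a_j$ be its form in a local holomorphic trivialization.

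Together, these give a connection on $Q$. Its local form $a=\sum_ja_j$ is a smooth section of
\[ \sN=(N_0\otimes\sO)\oplus\bigoplus_{j\ge1}\mathrm{pr}_j^*\Omega^1_{Z_j}\otimes\ft_j\ \subset\ \Omega^1_{Z_\reg}\otimes\ft. \]
Put $\sB=(\ft\otimes\sO)\oplus\sT_{Z_\reg}$, and view $\sN$ as a bundle of square-zero endomorphisms of $\sB$. The connection gives a smooth isomorphism $\sA\cong\sB$, which in the trivializations above is $1+a=\exp(a)$. Under this isomorphism, $\db_\sA=\db_\sB+F$. Here $F=\sum_jF_j$, with $F_j=-\db a_j$, is a global $\db$-closed $(0,1)$-form with values in $\sN$.

\smallskip\noindent\textbf{The extension class.}
We claim that a holomorphic morphism $\psi\colon\sN\to\sB^{p,q}$ that kills $[F]\in H^1(Z_\reg,\sN)$ is zero.

Give $\ft$ a constant metric. By Theorem~\ref{klt}(1), $\psi$ is parallel. So $e=\psi^*\psi$ is a parallel, hence holomorphic, endomorphism of $\sN$ that kills $[F]$. By Schur's lemma, $e=e_0\oplus\bigoplus_j(\mathrm{id}\otimes e_j)$ with $e_0\in\mathrm{End}(N_0)$ and $e_j\in\mathrm{End}(\ft_j)$. Restricting to the factors, we find that $e_jF_j$ is $\db$-exact on $Z_{j,\reg}$ for every $j\ge0$.

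The form $F_0$ is constant and its values span $N_0$. A constant $\db$-exact form on a torus is zero, so $e_0=0$.

Let $j\ge1$, and let $\lambda\in\ft^*$ extend a linear form $\ell\circ e_j$ with $\ell\in\ft_j^*$. Let $g_{i,bc}$ be transition functions of $L_{ij}$ on an open cover $(U_b)$ of $Z_j$. Since $\lambda(F_j)$ is $\db$-exact, we have
\[ \sum_i\lambda_i\,d\log g_{i,bc}=\eta_b-\eta_c \]
with holomorphic $1$-forms $\eta_b$ on $U_{b,\reg}$. Reflexive forms on a space with rational singularities extend to a resolution~\cite[Corollary~1.8]{KS}. Hence $\sum_i\lambda_ic_1(L_{ij})$ vanishes in $H^1(\widehat Z_j,\Omega^1)\subset H^2(\widehat Z_j,\C)$. This means that $\lambda\in\Lambda_j\otimes\C$, that is, $\ell\circ e_j=0$. So $e=0$, and the claim follows.

\smallskip\noindent\textbf{Conclusion.}
Grade $\sB$ by placing $\ft$ in degree one and $\sT_{Z_\reg}$ in degree zero. Then $\sN$ acts on $\sB^{p,q}$ by derivations of degree one. Let $\tau=\sum_l\tau_l$ be a holomorphic section of $\sA^{p,q}$, decomposed by degree. We have
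\[ \db_\sB\tau_{l+1}+F\cdot\tau_l=0\qquad\text{for all }l. \]
If $\db_\sB\tau_l=0$, then $\psi(\xi)=\xi\cdot\tau_l$ is a holomorphic morphism that kills $[F]$. By the claim, $\sN\cdot\tau_l=0$, and so $\db_\sB\tau_{l+1}=0$. Since $\tau_l=0$ for $l\ll0$, induction shows that $\tau$ is a holomorphic section of $\sB^{p,q}$ annihilated by $\sN$. By Theorem~\ref{klt}(1) it is parallel.

Take linear coordinates on $Z_0$. On $Z_{j,\reg}$, take coordinates in which the parallel volume form, respectively the parallel symplectic form, is standard. A parallel tensor is invariant under the complexified holonomy group, which is the product of the stabilizers of these forms. So $\tau$ has constant coefficients in the resulting frame of $\sB$. Complete these coordinates by the logarithms of the fibre coordinates in our trivialization of $Q$. The coordinate frame of $\sA$ differs from the frame of $\sB$ by $\exp(a)$, which fixes $\tau$.
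\end{proof}

\section{Bochner principle for reflexive tensors}

\subsection{Jets of constant tensors}

Let $W$ be a finite sum of spaces $V^{p,q}$, and let $W_k$ be the space of $k$-jets at $0\in V$ of tensor fields of type $W$. It contains $W$ as the constant fields. We write $\ev\colon W_k\to W$ for the value at $0$.

The algebraic group $\Gamma_k$ of $(k+1)$-jets of automorphisms of the germ $(V,0)$ acts linearly on $W_k$. We have $\Gamma_k=\GL(V)\ltimes\Gamma_k^u$ with $\Gamma_k^u$ unipotent. For $w\in W$, let $O_k(w)=\Gamma_k\cdot w$, and let $G_w\subset\GL(V)$ be the stabilizer of $w$.

\begin{lem}\label{closed}
We have $\overline{O_k(w)}\cap\ev^{-1}(O_0(w))=O_k(w)$.
\end{lem}

\begin{proof}
The set $\ev^{-1}(O_0(w))$ is the homogeneous bundle $\GL(V)\times_{G_w}\ev^{-1}(w)$, and $O_k(w)$ is its subbundle with fibre $\Gamma_k^u\cdot w$. Orbits of unipotent groups on affine varieties are closed, by the theorem of Kostant and Rosenlicht.
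\end{proof}

The next lemma is the classical fact that a formally flat analytic $G$-structure is flat, compare~\cite{Gui}. We use the Cartan--K\"ahler theorem in the following form \cite[Theorem~9.1]{Gol}; see also~\cite{Mal}. Suppose that an analytic system of partial differential equations and all its prolongations are fibred submanifolds of the jet spaces, and that each prolongation maps onto the preceding one by a surjective submersion. Then an analytic solution passes through every point of the system.

\begin{lem}\label{CK}
Let $\tau$ be a holomorphic tensor field of type $W$ on an $n$-dimensional complex manifold $M$. Suppose that its $k$-jet lies in $O_k(w)$ at every point and for every $k$. Then each point has coordinates in which $\tau\equiv w$.
\end{lem}

\begin{proof}
Consider the first order system $\varphi^*\tau=w$ for local biholomorphisms $\varphi$ from $V$ to $M$. Its $k$-th prolongation $\mathcal R_k$ consists of the invertible $(k+1)$-jets that satisfy the equation to order $k$. By assumption, $\mathcal R_k\to V\times M$ is a principal bundle under the stabilizer $G_k\subset\Gamma_k$ of $w$.

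We have $G_k=G_w\ltimes(G_k\cap\Gamma_k^u)$, and the second factor is connected. The Lie derivative of $w$ along a homogeneous vector field is homogeneous. So the Lie algebra of the second factor is spanned by the homogeneous vector fields of degrees $2,\dots,k+1$ that preserve $w$. Hence $G_{k+1}\to G_k$ is surjective, and $\mathcal R_{k+1}\to\mathcal R_k$ is a surjective submersion. The Cartan--K\"ahler theorem applies.
\end{proof}

\subsection{Logarithmic jets}

We work in Setup~\ref{setup}. Consider a chart of $Y_\snc$ in which $\Delta=\{z_1\cdots z_r=0\}$. It gives the commuting frame
\[ \delta=(z_1\partial_1,\dots,z_r\partial_r,\partial_{r+1},\dots,\partial_n). \]
Let $\tau$ be a finite tuple of holomorphic tensors, of type $W$, and let $\tau_\delta$ be its $W$-valued coefficient function in this frame. Set
\[ j^k_\delta\tau(y)=\sum_{|I|\le k}(\delta^I\tau_\delta)(y)\,\frac{t^I}{I!}\ \in W_k. \]
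This is holomorphic in $y$. For $y\notin\Delta$, the frame $\delta$ is the coordinate frame of unique coordinates $t$ centred at $y$, and $j_\delta^k\tau(y)$ is the ordinary jet of $\tau$ in these coordinates.

Let $\delta'$ come from a second chart, and write $\delta_i=\sum_jA_{ji}\delta'_j$. For $y\notin\Delta$, the coordinate change $t'=\varphi_y(t)$ has Jacobian matrix $\sum_I(\delta^IA)(y)\,t^I/I!$. The matrix $A$ is holomorphic and invertible across $\Delta$. So the $(k+1)$-jet of $\varphi_y$ extends to a holomorphic map from the whole overlap to $\Gamma_k$. By continuity, these maps form a cocycle and satisfy $j^k_{\delta'}\tau(y)=\varphi_y\cdot j^k_\delta\tau(y)$.

Thus every finite-dimensional algebraic $\Gamma_k$-module defines a vector bundle on $Y_\snc$, and $j^k\tau$ is a section of the bundle defined by $W_k$. The group $\Gamma_k^u$ acts trivially on simple modules. Hence each of these bundles has a filtration whose graded pieces are direct summands of bundles $\sE_Y^{p,q}$.

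\begin{prp}[Specialization]\label{special}
Let $\tau$ be a tuple of holomorphic tensors on $(Y,\Delta)$, of type $W$. There is $w\in W$ such that $\tau$ takes a value in $O_0(w)$ at some point of $Y_\snc$, and
\[ j^k\tau(y)\in\overline{O_k(w)}\qquad\text{for all }y\in Y_\snc\text{ and all }k. \]
\end{prp}

\begin{proof}
Let $\Delta_1,\dots,\Delta_r$ be the components containing $Z$. Choose $m$ such that all $m\Delta_i$ are Cartier. Let $Q$ be the torus bundle of the line bundles $\sO_Y(m\Delta_i)|_Z$.

A chart around a point of $Z^*$ gives fibre coordinates $z_1^m,\dots,z_r^m$ on $Q$, and so local coordinates $\log z_1,\dots,\log z_r,z_{r+1},\dots,z_n$. The transition matrices of these coordinate frames are the restrictions to $Z$ of the matrices $A$ above. Therefore the functions $\tau_\delta|_Z$ define an invariant tensor field $\tau_Q$ on $Q|_{Z^*}$. It extends over $Z_\reg$ by Lemma~\ref{strata} and Hartogs' theorem.

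For $y\in Z^*$, we have $(\delta^I\tau_\delta)(y)=0$ as soon as $I$ involves one of the first $r$ indices. So $j_\delta^k\tau(y)$ is the ordinary jet of $\tau_Q$ at a point over $y$. By Proposition~\ref{torus}, there is $w\in W$ such that $j^k\tau(y)\in O_k(w)$ for all $k$ and all $y$ in a nonempty open subset of $Z^*$.

Fix $k$. The ideal of $\overline{O_k(w)}$ is generated by a finite-dimensional $\Gamma_k$-submodule $J\subset\C[W_k]$. Evaluation gives an equivariant polynomial map $\kappa\colon W_k\to J^*$ whose zero set is $\overline{O_k(w)}$. Then $\kappa(j^k\tau)$ is a section of the bundle defined by $J^*$. It vanishes on an open subset of the connected manifold $Z^*$, hence on $Z^*$. If it were nonzero, its leading term would be a nonzero holomorphic tensor on $(Y,\Delta)$ vanishing on $Z^*$. This contradicts Proposition~\ref{nonvan}.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}\label{proofA}

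Let $\tau$ be a finite tuple of holomorphic tensors on $(X,D)$. Pull it back to $Y$ by Proposition~\ref{poles}, and let $w$ be given by Proposition~\ref{special}. The map $Y\to X$ is generically \'etale. By continuity, $\tau$ takes values in $\overline{O_0(w)}$ on $X_\snc$, and its $k$-jets lie in $\overline{O_k(w)}$ on $X_\snc\setminus D$. Set
\[ X_\tau=\{x\in X_\snc\mid\tau(x)\in O_0(w)\}. \]
As above, the closed invariant set $\overline{O_0(w)}\setminus O_0(w)$ is the zero set of a $\GL(V)$-equivariant polynomial map $\kappa$. Then $\kappa(\tau)$ is a tuple of holomorphic tensors whose zero set in $X_\snc$ is the complement of $X_\tau$. It is nonzero, because its pullback to $Y$ is. By Corollary~\ref{ss}, $X_\tau$ is big.

\smallskip\noindent\textit{First item.}
Choose $\tau$ such that $G_w$ has minimal dimension and, subject to this, the fewest components. The frames of $\sT$ in which $\tau$ has coefficient $w$ form a holomorphic principal $G_w$-bundle $P\to X_\tau$.

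Let $\sigma$ be any holomorphic tensor. The generic value of $(\tau,\sigma)$ lies in the orbit of some $(w,w')$. By minimality, $G_w$ fixes $w'$. So $\sigma$ has coefficient $w'$ in every frame of $P$ over $X_{(\tau,\sigma)}$, and by continuity in every frame of $P$. In particular, $\sigma$ is zero or has no zero on $X_\tau$. This shows $X_\tau\subset X^\circ$. Conversely, a nonzero component of $\kappa(\tau)$ vanishes on $X_\snc\setminus X_\tau$. Hence $X^\circ=X_\tau$ is big.

Note that a frame in $P$ identifies $G_w$ with the group $G$ of the introduction. Since $X^\circ$ is big, we also get
\[ H^0(X,\sE^{p,q})=(V^{p,q})^G. \]

\smallskip\noindent\textit{Third item.}
By Lemma~\ref{closed}, the $k$-jets of $\tau$ lie in $O_k(w)$ on $X^\circ\setminus D$. Lemma~\ref{CK} gives local coordinates whose coordinate frame is a section of $P$. Every holomorphic tensor is constant in such a frame.

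\smallskip\noindent\textit{Second item.}
Take a local holomorphic section of $P$ near any point of $X^\circ$, and the connection that makes this frame parallel. Its torsion is a holomorphic function $\theta$ with values in $\bigwedge^2V^*\otimes V$. Let $\mathfrak g$ be the Lie algebra of $G$, and let
\[ \mathrm{alt}\colon V^*\otimes\mathfrak g\to\textstyle\bigwedge^2V^*\otimes V \]
be the skew-symmetrization. Adding a $\mathfrak g$-valued logarithmic $1$-form $b$ to the connection adds $\mathrm{alt}(b)$ to the torsion.

Away from $D$, the third item provides local torsion-free connections on $P$. So $\theta$ takes values in the image of $\mathrm{alt}$ there, and by continuity also on $D$. Applying a linear right inverse of $\mathrm{alt}$ to $-\theta$, we obtain a local holomorphic logarithmic connection on $P$ without torsion. A partition of unity glues these connections to the required $\nabla$. \qed

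\section{Subsheaves of slope zero}

\subsection{Vanishing of the first Chern class}

A rank one subsheaf of $\sE^{p,q}$ is not known in advance to be a $\Q$-line bundle, so we begin on a big open set.

\begin{lem}\label{c1}
Let $\sL\subset\sE^{p,q}$ be saturated of rank one and $\alpha$-slope zero. Then $c_1(\sL)=0\in H^2(U,\R)$ for some big open set $U\subset X_\snc$.
\end{lem}

\begin{proof}
We may assume $n\ge2$. Let $\mu\colon M\to X$, $E$, $N$ and $\widehat L$ be as in the proof of Corollary~\ref{ss}. Let $U\subset X_\snc$ be a big open set over which $\mu$ is an isomorphism. Set $a=\mu^*\alpha$ and $\langle u,v\rangle=u\cdot v\cdot a^{n-2}$.

Over a general point of an $(n-2)$-dimensional component of $X\setminus U$, the fibre of $\mu$ is a point or the exceptional curve of a resolution of a surface slice. Its intersection matrix is negative definite. So there is a unique rational combination of its components whose sum with $\widehat L$ has degree zero on each of them. By uniqueness, this combination is monodromy invariant. We obtain a $\Q$-line bundle $c$ that differs from $\widehat L$ by an exceptional $\Q$-divisor and is numerically trivial on all these fibres. Then $c\cdot a^{n-1}=0$, and $\langle c,E'\rangle=0$ for every exceptional divisor $E'$.

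\smallskip\noindent\textbf{The inequality $\langle c,c\rangle\ge0$.}
Let $H$ be $\mu$-ample and $\varepsilon>0$ rational. The $\Q$-line bundle $\varepsilon H-c$ is ample on the fibres just considered. So the relative base locus of a suitable multiple lies over an analytic set $\Sigma\subset X$ of codimension at least three. Take a further log resolution $\rho\colon M'\to M$ that resolves the base ideal and is an isomorphism over $X\setminus\Sigma$. We get a $\Q$-line bundle $b=\rho^*(\varepsilon H-c)-R$, semiample over $X$, with $R$ lying over $\Sigma$. It is the pullback of a relatively ample one from a space projective over $X$. Hence $a+tb$ is nef for small $t\ge0$.

Apply Theorem~\ref{CP} on $M'$ to $\rho^*\widehat L$ and $a+tb$. The left-hand side of the inequality vanishes at $t=0$, so its derivative there is $\le0$. Divisors over $\Sigma$ do not contribute to this derivative, because $a^{n-2}$ vanishes on them. Thus
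\[ \langle\widehat L-NE,\ \varepsilon H-c\rangle\le0. \]
Letting $\varepsilon\to0$ gives $\langle c,c\rangle=\langle\widehat L-NE,c\rangle\ge0$.

\smallskip\noindent\textbf{Conclusion.}
Choose K\"ahler forms $\omega_X\in\alpha$ and $\omega_M$, and set $\omega_t=\mu^*\omega_X+t\omega_M$. Let $h_t$ be the $\omega_t$-harmonic representative of $c$. Its trace $\lambda_t$ is constant, and it tends to $0$ with $t$. We have
\[ \int_M|h_t|^2_{\omega_t}\,\omega_t^n=\lambda_t^2\,[\omega_t]^n-n(n-1)\,c^2\cdot[\omega_t]^{n-2}. \]
The limit of the right-hand side is $\le0$. So $h_t\to0$ in $L^2_{\mathrm{loc}}(U)$, and $c$ pairs to zero with all closed compactly supported forms on $U$. By Poincar\'e duality, $c_1(\sL|_U)=c|_U=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}

\noindent\textit{First item.}
The determinant $\sL=\det\sF$ is a saturated rank one subsheaf of slope zero in a tensor sheaf. In Setup~\ref{setup}, let $\sL_Y$ be the saturated subsheaf it induces on $Y$. By Lemma~\ref{c1}, $\nu^*c_1(\sL_Y)$ vanishes over a big open subset of $X$. So it is a real combination of divisors that are exceptional over $X'$.

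Write this combination as $\nu^*A+R$, where $A$ is $\pi$-exceptional and $R$ is $\nu$-exceptional. Then $R$ is numerically trivial over $Y$, so $R=0$ by the negativity lemma. Proposition~\ref{poles} gives $A=0$. Hence a suitable power $L$ of $\sL_Y$ is a line bundle with $\nu^*L\in\mathrm{Pic}^0(\widehat Y)$.

By Proposition~\ref{nonvan}, the inclusion of $L$ in a tensor sheaf is nonzero on $Z^*$. Its leading term is a nonzero morphism $L|_Z\to\sE_Z^{p',q'}$. On the cover of Theorem~\ref{klt}(2), $L|_Z$ becomes a product $L_0\boxtimes\dots\boxtimes L_s$. For $j\ge1$, the bundle $L_j$ is torsion, because it has $c_1=0$ on $\widehat Z_j$ and $H^1(\widehat Z_j,\sO)=0$. Tensor bundles are trivial on a general slice $Z_0\times\{\mathrm{pt}\}$. So $L_0^{-1}$ has a nonzero section, and is therefore trivial. Taking norms shows that $L|_Z$ is torsion.

Let $\widehat Z$ be a resolution of $Z$ that maps to $\widehat Y$. Consider a holomorphic $1$-form on $\widehat Y$ whose pullback to $\widehat Z$ is zero. As a section of $\Omega^1_Y(\log\Delta)$ it vanishes on $Z^*$, since $dz_i=z_i\,d\log z_i$. By Proposition~\ref{nonvan} it is zero. By Hodge symmetry, $\mathrm{Pic}^0(\widehat Y)\to\mathrm{Pic}^0(\widehat Z)$ has finite kernel. So $L$ is torsion. Pushing forward to $X'$ and taking the norm to $X$, we conclude that $\sL$ is torsion. The direct summand $\omega_X(D)\subset\sE^{0,n}$ is a special case.

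\smallskip\noindent\textit{Second item.}
A trivialization of $\sL^{[m]}$ is a holomorphic tensor $\sigma$. At a general point it has the form $(f_1\wedge\dots\wedge f_l)^{\otimes m}$, where the $f_i$ are a basis of $\sF$. So it determines the fibre of $\sF$. Now $\sigma$ is constant in the frames of the bundle $P$ from \S\ref{proofA}. Hence $\sF$ agrees generically with $P\times_GF$ for a $G$-stable subspace $F\subset V^{p,q}$. Both sheaves are saturated, so they agree on $X^\circ$.

\smallskip\noindent\textit{Third item.}
It remains to realize an arbitrary nonzero $G$-stable subspace $F$. The variety $\GL(V)/G=O_0(w)$ is quasi-affine, so the homogeneous bundle with fibre $F$ is globally generated. This gives a $G$-equivariant surjection onto $F$ from a finite-dimensional $\GL(V)$-module, which we may take to be a sum of tensor spaces. By \S\ref{proofA}, it defines a morphism from a sum of tensor sheaves to $\sE^{p,q}$, with image $P\times_GF$ over $X^\circ$. By Corollary~\ref{ss}, the image and its saturation have slope zero. \qed

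\subsection{Proof of Corollary~\ref{C}}

If $\sT$ is polystable, then $V$ is a semisimple $G$-module by Theorem~\ref{B}. So $G$ is reductive, and it is the complexification of a maximal compact subgroup. A smooth reduction of $P$ to this subgroup gives a hermitian metric whose Chern connection is a connection on $P$. All holomorphic tensors are parallel for it.

Conversely, suppose that such a metric exists. Let $\sF\subset\sT$ be saturated of slope zero. It is determined by the tensor $\sigma$ above, so it is parallel. The orthogonal projection onto $\sF$ is then parallel, hence holomorphic, and it extends to $X$. So $\sF$ is a direct summand, and the semistable sheaf $\sT$ is polystable. \qed

\section{Examples}\label{examples}

In all three examples, $D=0$.

\begin{exm}[Tensors can vanish]
Let $\lambda_1,\dots,\lambda_4\in\C^*$ be distinct, and let $X$ be the double cover of $\mathbb P^1\times\mathbb P^1$ given by
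\[ y^2=\prod_{i=1}^4(uv-\lambda_i). \]
The branch curve has bidegree $(4,4)$. Its only singularities are ordinary quadruple points at $(0,\infty)$ and $(\infty,0)$. So $K_X\sim0$, and $X$ is lc with two simple elliptic singularities.

The functions $s=uv$ and $y$ map $X_\reg$ holomorphically to the elliptic curve $y^2=\prod_i(s-\lambda_i)$. Hence $\eta=d(uv)/y$ is a holomorphic $1$-form on $X_\reg$. It vanishes at the two smooth points over $u=v=0$, so $X^\circ\ne X_\reg$.

Suppose that $\eta$ were parallel for the Chern connection of a hermitian metric on a big open set. Its normalized metric dual would be a holomorphic vector field $\xi$ with $\eta(\xi)=1$. It would extend to $X_\reg$, which is impossible at a zero of $\eta$. This example is in the spirit of~\cite{BFPT,CG}.
\end{exm}

\begin{exm}[Worse singularities]
Let $X\subset\mathbb P^3$ be the cone $f(x_0,x_1,x_2)=0$ over a smooth plane quartic. It is normal with $K_X\sim0$, and it is not lc. The vector fields $x_0\,\partial/\partial x_3$ and $x_1\,\partial/\partial x_3$ are tangent to $X$, and their ratio is a nonconstant function. So no connection on a nonempty open subset makes both of them parallel.
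\end{exm}

\begin{exm}[Non-K\"ahler manifolds]
The Iwasawa manifold has trivial canonical bundle and a holomorphic $1$-form that is not closed. Such a form is not parallel for any torsion-free connection on any nonempty open subset.
\end{exm}

\begin{thebibliography}{CGGN22}

\bibitem[BDG19]{BDG} I.~Biswas, S.~Dumitrescu, H.~Guenancia, \emph{A Bochner principle and its applications to Fujiki class $\mathcal C$ manifolds with vanishing first Chern class}, arXiv:1901.02656.

\bibitem[BFPT24]{BFPT} F.~Bernasconi, S.~Filipazzi, Zs.~Patakfalvi, N.~Tsakanikas, \emph{A counterexample to the log canonical Beauville--Bogomolov decomposition}, preprint, 2024.

\bibitem[BGL22]{BGL} B.~Bakker, H.~Guenancia, C.~Lehn, \emph{Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties}, Invent. Math. 228 (2022).

\bibitem[CG25]{CG} T.~C.~Collins, H.~Guenancia, \emph{Log Calabi--Yau manifolds: holomorphic tensors, stability and universal cover}, arXiv:2509.07508.

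\bibitem[CGGN22]{CGGN} B.~Claudon, P.~Graf, H.~Guenancia, P.~Naumann, \emph{K\"ahler spaces with zero first Chern class: Bochner principle, Albanese map and fundamental groups}, J. reine angew. Math. 786 (2022); arXiv:2008.13008.

\bibitem[CKP12]{CKP} F.~Campana, V.~Koziarz, M.~P\u aun, \emph{Numerical character of the effectivity of adjoint line bundles}, Ann. Inst. Fourier 62 (2012).

\bibitem[CP16]{CP} F.~Campana, M.~P\u aun, \emph{Positivity properties of the bundle of logarithmic tensors on compact K\"ahler manifolds}, Compos. Math. 152 (2016).

\bibitem[Dai26]{Dai} L.~Dailly, \emph{Klt varieties with semipositive anticanonical bundle: symmetric tensors, holonomy and structure}, arXiv:2610.37002.

\bibitem[DHP24]{DHP} O.~Das, C.~Hacon, M.~P\u aun, \emph{On the $4$-dimensional minimal model program for K\"ahler varieties}, Adv. Math. 443 (2024).

\bibitem[DN06]{DN} T.-C.~Dinh, V.-A.~Nguy\^en, \emph{The mixed Hodge--Riemann bilinear relations for compact K\"ahler manifolds}, Geom. Funct. Anal. 16 (2006).

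\bibitem[Dum01]{Dum} S.~Dumitrescu, \emph{Structures g\'eom\'etriques holomorphes sur les vari\'et\'es complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).

\bibitem[EGZ09]{EGZ} P.~Eyssidieux, V.~Guedj, A.~Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem[FGSW26]{FGSW} X.~Fu, B.~Guo, J.~Song, J.~Wang, \emph{Fundamental groups of Calabi--Yau spaces}, arXiv:2610.09269.

\bibitem[Fuj22]{Fuj} O.~Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[GGK19]{GGK} D.~Greb, H.~Guenancia, S.~Kebekus, \emph{Klt varieties with trivial canonical class: holonomy, differential forms, and fundamental groups}, Geom. Topol. 23 (2019).

\bibitem[Gol67]{Gol} H.~Goldschmidt, \emph{Integrability criteria for systems of nonlinear partial differential equations}, J. Differential Geom. 1 (1967).

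\bibitem[Gue16]{Gue16} H.~Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. 3 (2016).

\bibitem[Gue26]{Gue26} H.~Guenancia, \emph{Irreducible log Calabi--Yau pairs}, arXiv:2612.26317.

\bibitem[Gui65]{Gui} V.~Guillemin, \emph{The integrability problem for $G$-structures}, Trans. Amer. Math. Soc. 116 (1965).

\bibitem[HP24]{HP} C.~Hacon, M.~P\u aun, \emph{On the canonical bundle formula and adjunction for generalized K\"ahler pairs}, arXiv:2404.12007.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Kol21]{Kol21} J.~Koll\'ar, \emph{Relative MMP without $\Q$-factoriality}, Electron. Res. Arch. 29 (2021).

\bibitem[KS21]{KS} S.~Kebekus, C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. 34 (2021).

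\bibitem[Mal05]{Mal} B.~Malgrange, \emph{Syst\`emes diff\'erentiels involutifs}, Panoramas et Synth\`eses 19, Soc. Math. France, 2005.

\bibitem[NXY19]{NXY} J.~Nicaise, C.~Xu, T.~Y.~Yu, \emph{The non-archimedean SYZ fibration}, Compos. Math. 155 (2019).

\bibitem[Wan21]{Wan} J.~Wang, \emph{On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, Ann. Fac. Sci. Toulouse Math. 30 (2021).

\end{thebibliography}

\end{document}
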